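\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}

\title[The Prym--Green Conjecture via tangent lines]{The Prym--Green Conjecture in odd genus via tangent lines to a rational normal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farkas and Kemeny that a general paracanonical curve of odd genus $g$ has a natural resolution. The proof works for every level $\ell\geq 2$. It specializes the curve to the union of a rational normal curve and $g$ of its tangent lines, whose linear syzygies are computed directly. Neither $K3$ surfaces nor Voisin's theorem are used.
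\end{abstract}

\maketitle

Let $C$ be a smooth complex curve of genus $g$ and let $\eta$ be a line bundle on $C$ of order exactly $\ell\geq 2$. Such pairs are parametrized by an irreducible moduli space $\cR_{g,\ell}$, see \cite{CEFS}. The image of $C$ in $\PP^{g-2}$ under $|K_C\otimes\eta|$ is called a \emph{paracanonical curve of level $\ell$}. For a line bundle $L$ on $C$, we write $K_{p,q}(C,L)$ for the middle cohomology of the Koszul complex
$$\bigwedge^{p+1}H^0(L)\otimes H^0(L^{q-1})\to\bigwedge^{p}H^0(L)\otimes H^0(L^{q})\to\bigwedge^{p-1}H^0(L)\otimes H^0(L^{q+1}),$$
and $b_{p,q}(C,L)$ for its dimension. The Prym--Green Conjecture of \cite{CEFS} predicts that the resolution of a general paracanonical curve is \emph{natural}, meaning that $b_{p,1}\cdot b_{p-1,2}=0$ for all $p$. Our purpose is to give an elementary proof in odd genus.

\begin{thm}\label{odd}
Let $g\geq 5$ be odd and let $\ell\geq 2$. A general $[C,\eta]\in\cR_{g,\ell}$ satisfies
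$$K_{\frac{g-3}{2},1}(C,K_C\otimes\eta)=0\quad\text{and}\quad K_{\frac{g-7}{2},2}(C,K_C\otimes\eta)=0,$$
and its paracanonical resolution is natural.
\end{thm}

For $g=3$ the two vanishings hold trivially. For $g=2i+5$, the theorem gives the Betti table
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$1$ & $\ldots$ & $i-1$ & $i$ & $i+1$ & $\ldots$ & $2i+2$\\
\hline
$\beta_1$ & $\ldots$ & $\beta_{i-1}$ & $\beta_i$ & $0$ & $\ldots$ & $0$\\
\hline
$0$ & $\ldots$ & $0$ & $-\beta_{i+1}$ & $-\beta_{i+2}$ & $\ldots$ & $-\beta_{2i+3}$\\
\hline
\end{tabular}
\end{center}
where $\beta_p=p\binom{g-2}{p+1}-g\binom{g-3}{p-1}$. In even genus the same argument settles all diagonals of the table but one.

\begin{thm}\label{even}
Let $g\geq 8$ be even and let $\ell\geq 2$. A general $[C,\eta]\in\cR_{g,\ell}$ satisfies
$$K_{\frac g2-1,1}(C,K_C\otimes\eta)=0\quad\text{and}\quad K_{\frac g2-4,2}(C,K_C\otimes\eta)=0.$$
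\end{thm}

Theorem \ref{odd} is due to Farkas and Kemeny. They proved it for $\ell=2$ using Nikulin surfaces \cite{FK1}, for $\ell\geq\sqrt{(g+2)/2}$ using Barth--Verra surfaces \cite{FK2}, and then for all $\ell$ using elliptic ruled surfaces \cite{FK3}. Theorem \ref{even} appears in \cite{FK2} for $\ell=2$ and for $\ell\geq\sqrt{(g+2)/2}$. All three proofs rest on Voisin's solution of the generic Green Conjecture \cite{V1,V2}. The proof in \cite{FK2} also requires a transversality theorem for torsion bundles on $K3$ sections. The proof in \cite{FK3} requires the Hirschowitz--Ramanan theorem, results on the Secant Conjecture, and an induction involving difference varieties. Beyond textbook material, the proof below uses only the irreducibility of $\cR_{g,\ell}$.

\vskip 4pt

We now describe the construction. Let $V_d$ be the space of polynomials of degree at most $d$ in one variable. Put $V:=V_{g-2}$ and view points of $\PP^{g-2}$ as linear functionals on $V$ up to scale. The evaluations $f\mapsto f(t)$ trace out a rational normal curve $R$.

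\begin{definition}
Fix distinct numbers $a_1,\ldots,a_g\in\CC$. We denote by $Y\subset\PP^{g-2}$ the union of $R$ and its tangent lines at $a_1,\ldots,a_g$. We write $I_Y\subseteq I_R\subseteq\Sym^2V$ for the spaces of quadrics containing $Y$ and $R$ respectively.
\end{definition}

Linear syzygies depend only on quadrics. For a subspace $I\subseteq\Sym^2V$ and $p\geq 1$, let $K_p(I)$ be the middle cohomology of
\begin{equation}\label{kos}
\bigwedge^{p+1}V\longrightarrow\bigwedge^pV\otimes V\longrightarrow\bigwedge^{p-1}V\otimes\bigl(\Sym^2V/I\bigr).
\end{equation}
If $V\cong H^0(X,L)$ for an integral projective curve $X$ and $I$ is the kernel of $\Sym^2V\to H^0(X,L^2)$, then $K_p(I)=K_{p,1}(X,L)$. The proof consists of the following two statements, valid for all $g\geq 5$.

\begin{thm}\label{Y}
Let $p\geq 1$. If $2p\geq g-3$, then $K_p(I_Y)=0$. If $2p\leq g-5$, then
$$\dim K_p(I_Y)=\dim K_p(I_R)-g\binom{g-3}{p-1}.$$
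\end{thm}

\begin{thm}\label{special}
For every $\ell\geq 2$ and $p\geq 1$, a general $[C,\eta]\in\cR_{g,\ell}$ satisfies
$$b_{p,1}(C,K_C\otimes\eta)\leq\dim K_p(I_Y).$$
\end{thm}

Theorem \ref{Y} is proved in Sections \ref{sec1} and \ref{sec2}. For Theorem \ref{special}, proved in Section \ref{sec3}, we take a $g$-nodal rational curve, glue a line bundle by the same root of unity $\zeta$ at every node, and let the two branches of each node come together. Computing the limit requires only $\zeta\neq 1$, which is why the level plays no role. In Section \ref{sec4}, Riemann--Roch finishes the proof.

\vskip 4pt

Several ingredients come from earlier work. Nodal rational curves glued by roots of unity were used for the computer verifications in \cite{CEFS}. The curve $Y$ lies on the tangent developable of $R$, which is a degenerate counterpart of the $K3$ surfaces of \cite{FK2}. Proposition \ref{delta} is not new: it is a reformulation of the theorem of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW} on the syzygies of the tangent developable. We prove it in full. Lemma \ref{bundle} is a version of their vanishing theorem for Koszul modules, in the vector bundle form found in Park's paper \cite{P}, where a similar argument is attributed to Lazarsfeld and Raicu. Bundles of the same type occur in \cite{V1,K,R}. Computing syzygies on spaces of divisors goes back to Voisin, and is done for $\PP^1$ in \cite{P}. The passage to a doubled divisor in Section \ref{sec1} was suggested by the integral formulas for quasi-invariants of the symmetric group in \cite{FV,BM}. To our knowledge, the specialization to $Y$ is new.

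\section{Symmetric polynomials and bundles on projective space}\label{sec1}

Fix $p,d\geq 1$. Let $\Lambda_m^d$ be the space of symmetric polynomials in $m$ variables having degree at most $d$ in each variable. Identifying $\PP^m$ with the space of effective divisors of degree $m$ on $\PP^1$, we have $\Lambda^d_m=H^0(\PP^m,\OO(d))$.

We write elements of $\Lambda_p^d\otimes V_d$ as polynomials $G(x_1,\ldots,x_p;y)$, abbreviate $x'=(x_1,\ldots,x_{p-1})$, and set
$$\delta G(x';t):=\Bigl(\frac{\partial G}{\partial y}-\frac{\partial G}{\partial x_p}\Bigr)(x',t;t).$$
This operator sends $x_p^ay^b$ to $(b-a)t^{a+b-1}$ and kills the polynomials symmetric in all $p+1$ variables. It therefore defines a map
$$\delta:\bigl(\Lambda_p^d\otimes V_d\bigr)/\Lambda^d_{p+1}\longrightarrow\Lambda^d_{p-1}\otimes V_{2d-2}.$$

\begin{prop}\label{delta}
The map $\delta$ is injective for $d\leq p+1$ and surjective for $d\geq p+1$.
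\end{prop}

We deduce this from a lemma about bundles on $\PP:=\PP^{p+1}$.

\begin{lem}\label{bundle}
Suppose given exact sequences of vector bundles on $\PP$
\begin{gather*}
0\longrightarrow\cQ\longrightarrow\OO(-2)^{\oplus(2p+1)}\longrightarrow\cE\longrightarrow 0,\\
0\longrightarrow\cE\longrightarrow\OO(-1)^{\oplus(p+2)}\longrightarrow\OO\longrightarrow 0.
\end{gather*}
Then $H^0(\cQ(d))=0$ for $d\leq p+1$ and $H^1(\cQ(d))=0$ for $d\geq p+1$.
\end{lem}

\begin{proof}
Put $\cN:=\cE^\vee(-2)$ and $\cT:=\cQ^\vee(-2)$. Dualizing gives
$$0\to\cN\to\OO^{\oplus(2p+1)}\to\cT\to 0,\qquad 0\to\OO(-2)\to\OO(-1)^{\oplus(p+2)}\to\cN\to 0.$$
Thus $\cT$ has rank $p$ and determinant $\OO(p)$, so that $\cQ(d)\cong(\bigwedge^{p-1}\cT)(k)$ with $k:=d-p-2$. The $(p-1)$-st exterior power of the first sequence yields a resolution
$$0\to\mathcal F_{p-1}\to\cdots\to\mathcal F_0\to\cQ(d)\to 0,\qquad \mathcal F_j=\bigwedge^{p-1-j}\CC^{2p+1}\otimes(\Sym^j\cN)(k).$$
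Symmetric powers of the second sequence yield exact sequences
$$0\to\OO(k-j-1)^{\oplus m_j}\to\OO(k-j)^{\oplus n_j}\to\mathcal F_j\to 0$$
for suitable $m_j,n_j\geq 0$. Hence $H^e(\cQ(d))=0$ as soon as
$$H^{e+j}(\OO(k-j))=H^{e+j+1}(\OO(k-j-1))=0\quad\text{for }0\leq j\leq p-1.$$
Line bundles on $\PP$ have cohomology only in degrees $0$ and $p+1$. For $e=0$, the only group to check is therefore $H^0(\OO(k))$, which vanishes when $d\leq p+1$. For $e=1$, it is $H^{p+1}(\OO(k-p))$, which vanishes when $d\geq p+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{delta}]
Let $\pi:\PP\times\PP^1\to\PP$ be the projection and $\omega=\OO(0,-2)$ its relative cotangent bundle. Let $Z\in|\OO(1,p+1)|$ be the universal divisor. We denote a local equation of $Z$ by $f$, and derivatives along $\PP^1$ by a prime. Let $W\subset Z$ be the subscheme $f=f'=0$.

The map $(D,y)\mapsto(D+y,y)$ identifies $\PP^p\times\PP^1$ with $Z$. If $f(t)=(t-y)h(t)$, then $f'(y)=h(y)$, so $W$ is the universal divisor in $\PP^p\times\PP^1$. Thus $W$ is a Cartier divisor on $Z$, and $(D,t)\mapsto(D+2t,t)$ identifies $\PP^{p-1}\times\PP^1$ with $W$.

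The relative derivative $h\mapsto h'\dd t$ is $\OO_\PP$-linear. It maps the ideal $(f^2)$ into $(f)\omega$ and the ideal $(f)$ into $(f,f')\omega$. So it induces a commutative square of coherent sheaves on $\PP$:
$$\begin{CD}
(\pi_*\OO_{2Z})/\OO_\PP @>{\nabla_2}>> \pi_*(\omega|_Z)\\
@VVV @VVV\\
(\pi_*\OO_{Z})/\OO_\PP @>{\nabla_1}>> \pi_*(\omega|_W).
\end{CD}$$
The vertical maps are surjective, with kernels $\pi_*\OO_Z(-Z)$ and $\pi_*\bigl(\omega|_Z(-W)\bigr)$. The induced map between these kernels is $hf\mapsto hf'\dd t$. It is an isomorphism, because $f'$ is a local equation of $W$ in $Z$.

The map $\nabla_2$ is surjective. Indeed, $Z$ and $2Z$ are finite and flat over $\PP$, and on each fibre the map $\pi_*\OO_{2Z}\to\pi_*(\omega|_Z)$ is a direct sum of derivatives $\CC[z]/(z^{2n})\to\CC[z]/(z^n)$ with $n\geq 1$, all of which are onto. By the snake lemma, $\nabla_1$ is also surjective, and $\nabla_1$ and $\nabla_2$ have the same kernel $\cQ$.

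The top row shows that Lemma \ref{bundle} applies to $\cQ$, with $\cE:=\pi_*(\omega|_Z)$. Indeed,
$$(\pi_*\OO_{2Z})/\OO_\PP\cong R^1\pi_*\OO(-2,-2p-2)\cong\OO(-2)^{\oplus(2p+1)},$$
and pushing forward $0\to\omega(-Z)\to\omega\to\omega|_Z\to 0$ gives the second sequence of the lemma. Consequently the map on global sections induced by $\nabla_1\otimes\OO(d)$ is injective for $d\leq p+1$ and surjective for $d\geq p+1$.

It remains to recognize this map as $\delta$. The bundle $\OO_\PP(d)$ pulls back to $\OO(d,d)$ on $Z$ and to $\OO(d,2d)$ on $W$. As $H^1(\OO_\PP(d))=0$, the source is $(\Lambda^d_p\otimes V_d)/\Lambda^d_{p+1}$ and the target is $\Lambda^d_{p-1}\otimes V_{2d-2}\,\dd t$. Over the affine space of divisors not containing $\infty$, extend $G$ from $Z$ to a polynomial $\widetilde G(x_1,\ldots,x_{p+1};t)$ symmetric in the $x_j$, so that
$$G(x_1,\ldots,x_p;y)=\widetilde G(x_1,\ldots,x_p,y;y).$$
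By symmetry, $\partial\widetilde G/\partial x_p=\partial\widetilde G/\partial x_{p+1}$ wherever $x_p=x_{p+1}$. The chain rule then gives $\delta G=(\partial\widetilde G/\partial t)|_W$, as required.
\end{proof}

\section{The linear syzygies of the curve $Y$}\label{sec2}

We regard a quadric as a symmetric polynomial $B(u,v)\in V\otimes V$, whose value at a functional $\lambda$ is $(\lambda\otimes\lambda)(B)$. It belongs to $I_R$ if and only if $B(t,t)=0$. By symmetry, this means that $B=(v-u)^2\widetilde B$. The value of such a quadric at $f\mapsto c_0f(a)+c_1f'(a)$ is $-2c_1^2\widetilde B(a,a)$. Hence
\begin{equation}\label{IY}
I_Y=\bigl\{(v-u)^2\widetilde B\in I_R\ :\ \widetilde B(a_j,a_j)=0\text{ for }j=1,\ldots,g\bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Y}]
Set $d:=g-2-p$. An element of $\bigwedge^pV\otimes V$ is a polynomial $F(x_1,\ldots,x_p;y)$, alternating in the $x_j$ and of degree at most $g-2$ in each variable. The image of $\bigwedge^{p+1}V$ consists of the $F$ that are alternating in all variables. Up to a non-zero constant, the Koszul differential of $F$ in $\bigwedge^{p-1}V\otimes\Sym^2V$ is
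$$F^+(x';u,v):=F(x',u;v)+F(x',v;u).$$
So $F^+\in\bigwedge^{p-1}V\otimes I_R$ if and only if $y-x_p$ divides $F$. Since $F$ is alternating in the $x_j$, this is equivalent to
$$F=\Delta(x_1,\ldots,x_p,y)\cdot G\quad\text{with } G\in\Lambda^d_p\otimes V_d,$$
where $\Delta(z_1,\ldots,z_n)=\prod_{j<k}(z_k-z_j)$. Moreover, $F$ is alternating in all variables exactly when $G$ is symmetric in all variables. If $d\leq 0$, then $G$ is constant and $K_p(I_Y)\subseteq K_p(I_R)=0$. So we may assume $d\geq 1$, and we have found that
$$K_p(I_R)=\bigl(\Lambda_p^d\otimes V_d\bigr)/\Lambda_{p+1}^d.$$

Now $F^+=\Delta(x',u,v)\bigl(G(x',u;v)-G(x',v;u)\bigr)$, and therefore
$$\frac{F^+}{(v-u)^2}\bigg|_{u=v=t}=\Delta(x')\cdot\prod_{k=1}^{p-1}(t-x_k)^2\cdot\delta G(x';t).$$
For each fixed $t$, the factor in front of $\delta G$ is a non-zero polynomial in $x'$. By (\ref{IY}), it follows that $K_p(I_Y)$ is the kernel of the composition
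\begin{equation}\label{comp}
K_p(I_R)\stackrel{\delta}{\longrightarrow}\Lambda^d_{p-1}\otimes V_{2d-2}\stackrel{\mathrm{ev}}{\longrightarrow}\bigl(\Lambda^d_{p-1}\bigr)^{\oplus g},
\end{equation}
where $\mathrm{ev}$ is evaluation at $t=a_1,\ldots,a_g$.

If $2p\geq g-3$, then $d\leq p+1$ and $2d-2\leq g-3$. Both maps in (\ref{comp}) are then injective, by Proposition \ref{delta} and Lagrange interpolation. If $2p\leq g-5$, then $d\geq p+3$ and $2d-2\geq g-1$, so both maps are surjective. Since $\dim\Lambda^d_{p-1}=\binom{g-3}{p-1}$, the theorem follows.
\end{proof}

\section{Limits of nodal paracanonical curves}\label{sec3}

Fix a primitive $\ell$-th root of unity $\zeta$ and put $A(t):=\prod_{j=1}^g(t-a_j)$. For small $\eps\neq 0$, let $X_\eps$ be the $g$-nodal curve obtained from $\PP^1$ by identifying $a_j$ with $a_j-\eps$ for each $j$. Let $\eta_\eps$ be the line bundle on $X_\eps$ whose local sections are the functions $h$ on $\PP^1$ with $h(a_j-\eps)=\zeta h(a_j)$. It has order exactly $\ell$.

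Put $L_\eps:=\omega_{X_\eps}\otimes\eta_\eps$, so that $h^0(L_\eps)=g-1$ by Riemann--Roch. The sections of $L_\eps$ are the differentials on $\PP^1$ that have at most simple poles at the $2g$ chosen points, are regular elsewhere, and satisfy $\mathrm{Res}_{a_j-\eps}=-\zeta\,\mathrm{Res}_{a_j}$. For $f\in V$, set
$$\varphi_{\eps,t}(f):=\frac{f(t)}{A(t)}-\zeta\,\frac{f(t+\eps)}{A(t+\eps)}.$$
The differential $\varphi_{\eps,t}(f)\,\dd t$ is regular at $\infty$, because $\deg f\leq g-2$. Its residues at $a_j$ and $a_j-\eps$ are $f(a_j)/A'(a_j)$ and $-\zeta f(a_j)/A'(a_j)$. So it is a section of $L_\eps$, and it is non-zero if $f\neq 0$. We obtain an isomorphism $V\cong H^0(X_\eps,L_\eps)$. Under it, the kernel $I_\eps$ of $\Sym^2V\to H^0(X_\eps,L_\eps^2)$ consists of the quadrics vanishing at all the functionals $\varphi_{\eps,t}$.

\begin{lem}\label{limit}
Suppose that $\eps_n\to 0$ and that quadrics $B_n\in I_{\eps_n}$ converge to $B$. Then $B\in I_Y$.
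\end{lem}

\begin{proof}
The quadric $B$ vanishes at every limit of functionals $\varphi_{\eps_n,t_n}$. For fixed $t$ with $A(t)\neq 0$, we have $\varphi_{\eps,t}(f)\to(1-\zeta)f(t)/A(t)$. As $\zeta\neq 1$, it follows that $B$ vanishes on $R$.

Next let $a$ be one of the $a_j$, and expand
$$\frac{f(t)}{A(t)}=\frac{\rho(f)}{t-a}+\sigma(f)+O(t-a).$$
The functionals $\rho$ and $\sigma$ have the same span as $f\mapsto f(a)$ and $f\mapsto f'(a)$, so they span the tangent line to $R$ at $a$. Uniformly for bounded $s\neq 0,-1$, we have
$$\varphi_{\eps,a+\eps s}=\frac{\psi(s)}{\eps}\,\rho+(1-\zeta)\,\sigma+O(\eps),\qquad\text{where }\ \psi(s):=\frac1s-\frac{\zeta}{s+1}.$$
The function $\psi$ has a simple zero at $s_0=1/(\zeta-1)$. Given $c\in\CC$, we can therefore solve $\psi(s(\eps))=c\,\eps$ with $s(\eps)\to s_0$, and then
$$\varphi_{\eps,a+\eps s(\eps)}\longrightarrow c\rho+(1-\zeta)\sigma.$$
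Since $c$ is arbitrary, $B$ vanishes on the whole tangent line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Choose $\eps_n\to 0$ such that the spaces $I_{\eps_n}$ all have the same dimension and converge in the Grassmannian to a subspace $I_0\subseteq\Sym^2V$. By Lemma \ref{limit} we have $I_0\subseteq I_Y$, hence $K_p(I_0)\subseteq K_p(I_Y)$. Since (\ref{kos}) is a complex of vector bundles over the Grassmannian, $\dim K_p(I)$ is upper semicontinuous in $I$. For $\eps=\eps_n$ with $n$ large, we get
$$b_{p,1}(X_\eps,L_\eps)=\dim K_p(I_\eps)\leq\dim K_p(I_0)\leq\dim K_p(I_Y).$$

Fix such an $\eps$ and choose a one-parameter smoothing of the nodal curve $X_\eps$. Multiplication by $\ell$ is \'etale on the relative Jacobian, so its kernel is \'etale over the base. After an \'etale base change, $\eta_\eps$ thus extends to a family of $\ell$-torsion line bundles, which have order exactly $\ell$ on nearby fibres. On each of these fibres, including $X_\eps$, the bundle $L=\omega\otimes\eta$ has $h^0(L)=g-1$ and $h^0(L^2)=3g-3$. So $K_{p,1}$ is again computed by a complex of vector bundles, and $b_{p,1}$ is upper semicontinuous. The required inequality therefore holds for some smooth pair $[C,\eta]\in\cR_{g,\ell}$. By the same semicontinuity and the irreducibility of $\cR_{g,\ell}$, it holds for the general one.
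\end{proof}

\section{Syzygies of general paracanonical curves}\label{sec4}

Let $g\geq 5$ and $\ell\geq 2$. Take a general $[C,\eta]\in\cR_{g,\ell}$ and write $b_{p,q}:=b_{p,q}(C,K_C\otimes\eta)$. We record the usual formula for differences of Betti numbers in the form that we need.

\begin{lem}\label{euler}
For $1\leq p\leq g-2$, we have
$$b_{p,1}-b_{p-1,2}=\dim K_p(I_R)-g\binom{g-3}{p-1}.$$
\end{lem}

\begin{proof}
First, $K_C\otimes\eta$ is globally generated. Otherwise $\eta\cong\OO_C(x-y)$ for some $x\neq y$, so $C$ is a degree $\ell$ cover of $\PP^1$ totally ramified over $0$ and $\infty$. There are at most $2g$ further branch points, so such curves depend on at most $2g-1<3g-3$ moduli.

Now let $L$ be any globally generated non-special line bundle with $h^0(L)=r+1$ on a smooth curve $X$ of genus $\gamma$. The kernel $M$ of $H^0(L)\otimes\OO_X\to L$ has rank $r$ and degree $-(r+\gamma)$. The standard description of Koszul cohomology by kernel bundles \cite[\S 2.1]{AN} reads
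$$K_{p,1}(X,L)=H^0\Bigl(\bigwedge^pM\otimes L\Bigr)\Big/\bigwedge^{p+1}H^0(L),\qquad K_{p-1,2}(X,L)=H^1\Bigl(\bigwedge^pM\otimes L\Bigr).$$
By Riemann--Roch,
$$b_{p,1}(X,L)-b_{p-1,2}(X,L)=(r+1)\binom rp-(r+\gamma)\binom{r-1}{p-1}-\binom{r+1}{p+1}.$$
Apply this with $r=g-2$ to both $(C,K_C\otimes\eta)$ and $(\PP^1,\OO(g-2))$, and subtract. In the second case $K_{p,1}=K_p(I_R)$, while $K_{p-1,2}=0$ because $M\cong\OO(-1)^{\oplus r}$ and $p\leq r$.
\end{proof}

The case $\gamma=0$ also gives the classical value $\dim K_p(I_R)=p\binom{g-2}{p+1}$, so the difference in Lemma \ref{euler} is the number $\beta_p$ of the introduction.

\begin{proof}[Proof of Theorems \ref{odd} and \ref{even}]
Let $p\geq 1$. If $2p\geq g-3$, then Theorems \ref{Y} and \ref{special} give $b_{p,1}=0$. If $2p\leq g-5$, then the same two theorems and Lemma \ref{euler} give
$$b_{p,1}\leq\dim K_p(I_Y)=b_{p,1}-b_{p-1,2},$$
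so that $b_{p-1,2}=0$.

When $g$ is odd, every $p$ falls under one of these two cases, so the resolution is natural. The vanishings displayed in Theorem \ref{odd} are the cases $p=\frac{g-3}{2}$ and $p=\frac{g-5}{2}$; for $g=5$ the second one concerns $K_{-1,2}$ and is trivial. When $g$ is even, the cases $p=\frac g2-1$ and $p=\frac g2-3$ give Theorem \ref{even}.
\end{proof}

\begin{remark}
The curve $Y$ cannot decide the remaining diagonal in genus $g=2i+6$. For $p=i+1$, the first map in (\ref{comp}) is surjective and the second is injective. This gives $\dim K_{i+1}(I_Y)=\binom{2i+3}{i}$, whereas the conjecture predicts $b_{i+1,1}=0$. Some loss is unavoidable, since $Y$ does not depend on $\ell$ and the conjecture is false for $(g,\ell)=(8,2)$, see \cite{CFVV}. For recent results in level $2$ and small even genus, see \cite{PW}.
\end{remark}

\end{document}
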